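\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb R}
\newcommand{\RR}{\mathcal R}
\newcommand{\BB}{\mathcal B}
\newcommand{\KK}{\mathcal K}
\newcommand{\TT}{\mathcal T}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\DeclareMathOperator{\diag}{diag}

\title{Bounded and Almost Periodic Solutions of Nonautonomous Quasilinear Hyperbolic Systems:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kmit, Recke, and Tkachenko showed that a nonautonomous quasilinear hyperbolic system in a strip, with dissipative nonlocal boundary conditions and small right-hand sides, has a unique small bounded $C^2$-solution, which inherits periodicity and almost periodicity from the data. We give a short self-contained proof. The successive approximations have to contract only in the supremum norm. All regularity, both of the approximations and of their limit, comes from one statement on the gain of a derivative. The three original dissipativity conditions are handled at once, through a single weaker condition. An example shows that a requirement on the differentiated boundary operator, used tacitly in the original proof, cannot be left out of the statement.
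\end{abstract}

{\bf Key words:} quasilinear hyperbolic systems, nonlocal boundary conditions, bounded solutions, almost periodicity, dissipativity, gain of a derivative

\section{Introduction}

\subsection{Problem setting}

Let $\Pi=[0,1]\times\R$. This paper deals with bounded solutions $V:\Pi\to\R^n$ of the system
\begin{equation}\label{sys}
\pa_tV+A(x,t,V)\pa_xV+B(x,t,V)V=f(x,t).
\end{equation}
The system is strictly hyperbolic near $V=0$: for an invertible matrix $Q(x,t,V)$ and an integer $0\le m\le n$,
$$
Q^{-1}AQ=\diag(A_1,\dots,A_n),\qquad A_1>\dots>A_m>0>A_{m+1}>\dots>A_n.
$$
Put $x_j=0$ for $j\le m$ and $x_j=1$ for $j>m$. The incoming and outgoing traces of a function $u:\Pi\to\R^n$ are
$$
u_-(t)=\bigl(u_j(x_j,t)\bigr)_{j\le n},\qquad u_+(t)=\bigl(u_j(1-x_j,t)\bigr)_{j\le n}.
$$
The boundary conditions involve a linear operator $R$, possibly nonlocal in time, and read
\begin{equation}\label{bc}
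U_-=RU_++h,\qquad\text{where } U=Q^{-1}(x,t,V)V.
\end{equation}
Kmit, Recke, and Tkachenko \cite{KRT} found conditions under which \eqref{sys}--\eqref{bc} has a unique small solution of class $C^2$. Our aim is a short proof of their result.

We use the maximum norm on $\R^n$ and the induced norms for linear and bilinear maps. The space $BC^k$ consists of the functions whose derivatives of order at most $k$ are bounded and continuous, and is normed by the sum of their supremum norms. We write $BC=BC^0$. The space $BC_t^k$ is defined in the same way using only derivatives in $t$, and its norm is denoted by $\|\cdot\|_k$. Thus $\|\cdot\|_0$ is the supremum norm. The standing assumptions are as follows.

\begin{itemize}
\item[\bf(A1)] For some $\delta_0>0$, the matrices $A,B,Q$ are of class $BC^2$ on $\Pi\times[-\delta_0,\delta_0]^n$. On this set $|A_j|$, $|A_j-A_k|$ for $j\ne k$, and $|\det Q|$ are bounded away from zero.
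\item[\bf(A2)] $f\in BC^2_t$, $\pa_xf\in BC$, and $h\in BC^2$.
\item[\bf(A3)] The operator $R_0=R$ is bounded on $BC(\R;\R^n)$, and there are bounded linear operators $R_1,R_2,R_0',R_1'$ on this space such that
\begin{equation}\label{split}
(R_l\psi)'=R_l'\psi+R_{l+1}\psi'\qquad\text{for }\psi\in BC^1,\ l=0,1.
\end{equation}
Moreover, $R_0'$ is bounded on $BC^1$.
\end{itemize}

In \cite{KRT} the operators $R_1,R_2,R_0',R_1'$ are called $\widetilde R,\widehat R,R',\widetilde R'$. The last clause of (A3) is used in the proof there, although the stated hypothesis asks only that $R$ be bounded on $BC^2$. Section~\ref{sec:ex} shows that the theorem is false under that literal reading.

\paragraph{Dissipativity conditions}
Evaluating at $V=0$, put
$$
a=\diag(a_1,\dots,a_n)=Q^{-1}AQ,\qquad b=Q^{-1}(BQ+\pa_tQ+A\pa_xQ).
$$
Let $r_j$ be the norm of $\psi\mapsto(R\psi)_j$ on $BC$, so that $\|R\|=\max_jr_j$. Note that $1-2x_j$ is the sign of $a_j$, and define
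$$
\gamma_j=\inf_\Pi\,(1-2x_j)\frac{b_{jj}}{a_j},\quad
\tilde\gamma_j=\inf_\Pi\Bigl|\frac{b_{jj}}{a_j}\Bigr|,\quad
\beta_j=\sup_\Pi\sum_{k\ne j}\Bigl|\frac{b_{jk}}{a_j}\Bigr|,\quad
\kappa_j=\beta_j\int_0^1e^{-\gamma_js}\,ds.
$$
The three alternative conditions of \cite{KRT}, each imposed for all $j\le n$, then take the following form.
\begin{itemize}
\item[\bf(B1)] $\max\{1,e^{-\gamma_j}\}\,r_j+\kappa_j<1$.
\item[\bf(B2)] $\gamma_j>0$, $\ \vartheta:=\max_ie^{-\gamma_i}r_i<1$, and $\bigl(1+\|R\|/(1-\vartheta)\bigr)\kappa_j<1$.
\item[\bf(B3)] $\tilde\gamma_j>0$ and $\beta_j(2-e^{-\tilde\gamma_j})<\tilde\gamma_j$.
\end{itemize}
We reduce all of them to one condition, again imposed for all $j\le n$.
\begin{itemize}
\item[\bf(B)] $e^{-\gamma_j}r_j+\max\{1,\|R\|\}\,\kappa_j<1$.
\end{itemize}

Let $\om_j^0(\xi,x,t)$ solve $\pa_\xi\om=1/a_j(\xi,\om)$ with $\om=t$ at $\xi=x$. For $l=0,1,2$, define operators on $BC(\R;\R^n)$ by
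$$
(G_l\psi)_j(t)=(R_l\psi)_j\bigl(\om_j^0(x_j,1-x_j,t)\bigr)
\exp\int_{1-x_j}^{x_j}\Bigl[\frac{b_{jj}}{a_j}-l\frac{\pa_ta_j}{a_j^2}\Bigr]\bigl(\xi,\om_j^0(\xi,1-x_j,t)\bigr)\,d\xi.
$$
Under (B3) each $b_{jj}$ has constant sign. In that case $H_l$ is defined by the same formula, with $R_l$ equal to the identity and with $x_j$ and $1-x_j$ interchanged whenever $b_{jj}<0$.

\subsection{Main result}

A number $\tau$ is a $\mu$-almost period of a function if the shift $t\mapsto t+\tau$ changes it by at most $\mu$ in the supremum norm over all its variables. A continuous function is \emph{almost periodic} if its $\mu$-almost periods are relatively dense in $\R$ for every $\mu>0$.

\begin{thm}\label{main}
Assume {\rm(A1)--(A3)}, one of the conditions {\rm(B1)}, {\rm(B2)}, {\rm(B)}, and the inequalities $\|G_1\|<1$ and $\|G_2\|<1$.

{\bf 1.} There are $\eps,\delta,C>0$, independent of $f$ and $h$ and with $C\eps\le\delta$, such that the following holds. If $\eps_*:=\|f\|_2+\|h\|_2\le\eps$, then \eqref{sys}--\eqref{bc} has exactly one classical solution $V^*$ with $\|V^*\|_{BC^1}\le\delta$. This solution belongs to $BC^2$, and
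\begin{equation}\label{est}
\|V^*\|_2+\|\pa_xV^*\|_1\le C\eps_*,\qquad \|V^*\|_{BC^2}\le C(\eps_*+\|\pa_xf\|_0).
\end{equation}

{\bf 2.} If $A,B,Q,f,h$ are almost periodic and $R$ preserves almost periodicity, then $V^*$ is almost periodic. The same holds for $T$-periodicity in $t$.
\end{thm}

\begin{thm}\label{mainH}
Let $R$ be the identity, so that \eqref{bc} with $h=0$ is the periodic condition $U(0,t)=U(1,t)$. Assume {\rm(A1)}, {\rm(A2)}, {\rm(B3)}, $\|H_1\|<1$, and $\|H_2\|<1$. Then both conclusions of Theorem~\ref{main} hold.
\end{thm}

With (A3) understood as above, these statements contain Theorems 1.1 and 1.2 of \cite{KRT}. They give slightly more: (B) and (A2) are weaker than the corresponding assumptions there, and uniqueness holds in a $BC^1$-ball.

Section~\ref{sec:aux} states the two auxiliary results on which the proof rests. Section~\ref{sec:com} discusses earlier work and the assumptions. The auxiliary results are proved in Section~\ref{sec:lin}, and the main theorems in Section~\ref{sec:main}.

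\section{Problems with frozen coefficients}\label{sec:aux}

\paragraph{Setting}
We treat $x$ as the evolution variable. Put
$$
P=Q^{-1},\qquad M=A^{-1},\qquad N=A^{-1}B,\qquad \Lambda=PMQ,\qquad \RR_lu=u_--R_lu_+.
$$
For $\|\vp\|_{BC^1}\le\delta_0$ and a function $F(x,t,V)$, write $F_\vp(x,t)=F(x,t,\vp(x,t))$. Derivatives of $F_\vp$ are always derivatives of this composition. A function $V$ solves \eqref{sys}--\eqref{bc} exactly when $v=\vp=V$ satisfies
\begin{equation}\label{frozen}
L_\vp v:=\pa_xv+M_\vp\pa_tv+N_\vp v=M_\vp f,\qquad \RR_0(P_\vp v)=h.
\end{equation}
From now on $C$ denotes constants that depend only on $A,B,Q$ and the operators in (A3). In Theorem~\ref{gain} and its proof they may also depend on $K$.

Write $\Lambda_\vp=\diag(\lambda_1,\dots,\lambda_n)$ and $D=\pa_x+\Lambda_\vp\pa_t$. For $l=0,1,2$, introduce the matrices
$$
p^l_\vp=P_\vp\bigl(L_\vp Q_\vp+l(\pa_tM_\vp)Q_\vp\bigr),
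$$
where $L_\vp$ acts on the columns of $Q_\vp$. The product rule gives
\begin{equation}\label{diag}
P_\vp L_\vp v=(D+p_\vp^0)(P_\vp v)\qquad\text{for }v\in C^1.
\end{equation}
Let $p^l$ be the matrix $p^l_\vp$ for $\vp=0$, and let $d^l$ be its diagonal part. Then
\begin{equation}\label{dl}
p^0=a^{-1}b,\qquad d^l=d^0+l\,\pa_t(a^{-1}).
\end{equation}
Indeed, $P(\pa_tM)Q-\pa_t\Lambda$ is the commutator of $P\pa_tQ$ with $\Lambda$ and so has zero diagonal.

By the chain rule, $p^l_\vp$ and the first derivatives of $M_\vp,N_\vp,P_\vp,\Lambda_\vp$ are \emph{affine in $\nabla\vp=(\pa_x\vp,\pa_t\vp)$, with coefficients that are $BC^1$-functions of $(x,t,\vp)$}. In particular,
\begin{equation}\label{close}
p^l\in BC^1,\qquad \|p^l_\vp-p^l\|_0+\|\Lambda_\vp-a^{-1}\|_{BC^1}\le C\|\vp\|_{BC^1}.
\end{equation}
Also, (A1) gives $|\lambda_j-\lambda_k|\ge1/C$ for $j\ne k$.

\paragraph{Integration along characteristics}
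Let $\om_j(\xi)=\om_j(\xi,x,t)$ solve $\pa_\xi\om=\lambda_j(\xi,\om)$ with $\om=t$ at $\xi=x$. For a merely continuous $u$, we understand $(Du)_j(x,t)$ as the derivative of $u_j(\xi,\om_j(\xi))$ at $\xi=x$. Given $g$, $\psi$, and $d=\diag(d_1,\dots,d_n)$ in $BC$, the decoupled problem $(D+d)y=g$, $y_-=\psi$ has the unique solution $y=I_d(g,\psi)$, where
\begin{equation}\label{I}
\begin{aligned}
y_j(x,t)&=c_j(x_j)\psi_j(\om_j(x_j))+\int_{x_j}^xc_j(\xi)g_j(\xi,\om_j(\xi))\,d\xi,\\
c_j(\xi)&=\exp\int_x^\xi d_j(s,\om_j(s))\,ds.
\end{aligned}
\end{equation}
If $d,g,\psi$ have continuous derivatives in $t$, then $y\in C^1$ and
\begin{equation}\label{dI}
(D+d+\pa_t\Lambda_\vp)\pa_ty=\pa_tg-(\pa_td)y,\qquad(\pa_ty)_-=\psi'.
\end{equation}
To see this, differentiate the ordinary differential equation along $\om_j(\xi,x_j,\tau)$ with respect to $\tau$ and use $\pa_\xi\pa_\tau\om_j=(\pa_t\lambda_j)\pa_\tau\om_j$. Consequently, for $k=0,1$,
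\begin{equation}\label{Ibound}
\|I_d(g,\psi)\|_k\le C(\|g\|_k+\|\psi\|_k)\qquad\text{whenever }\|d\|_k\le C.
\end{equation}

\paragraph{Continuous solutions}
The first auxiliary result solves the diagonal form of \eqref{frozen}.

\begin{thm}\label{cont}
Assume {\rm(B)}. There is $\nu>0$ such that, for $\|\vp\|_{BC^1}\le\nu$ and $g,h\in BC$, the problem
$$
(D+p^0_\vp)u=g,\qquad\RR_0u=h
$$
has a unique solution $u\in BC$, and $\|u\|_0\le C(\|g\|_0+\|h\|_0)$. If $\Lambda_\vp,p^0_\vp,g,h$ are almost periodic (or $T$-periodic) and $R$ preserves this property, then $u$ has it too.
\end{thm}

\paragraph{Gain of a derivative}
The second result admits a quadratic term. This will allow us to apply it to the time derivative of a $C^1$-solution of the quasilinear problem itself.

\begin{thm}\label{gain}
Let $l\in\{0,1\}$, $\|G_l\|<1$, and $\|G_{l+1}\|<1$. For every $K>0$ there is $\nu>0$ with the following property. Suppose that $u\in BC$ satisfies
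\begin{equation}\label{semi}
(D+p^l)u=g+\alpha u+\Gamma(u,u),\qquad\RR_l(u+\tilde\alpha u)=h,
\end{equation}
where the vectors $g,h$, the matrices $\alpha(x,t),\tilde\alpha(x,t)$, and the bilinear map $\Gamma(x,t)$ are of class $BC^1_t$, and
$$
\|\alpha\|_1+\|\tilde\alpha\|_1+\|\Gamma\|_1\le K,\qquad
\|\vp\|_{BC^1}+\|\alpha\|_0+\|\tilde\alpha\|_0+\|u\|_0\le\nu.
$$
Then $u\in BC^1$ and $\|u\|_{BC^1}\le C(\|u\|_0+\|g\|_1+\|h\|_1)$.
\end{thm}

The derivatives of $\alpha$ need not be small. This matters because (A1) does not make the second derivatives of the coefficients uniformly continuous.

\section{Comments on earlier work and on the assumptions}\label{sec:com}

\subsection{About the method}

Small time-periodic solutions of autonomous systems were constructed in \cite{Qu,FQY}, and nonautonomous problems with smoothing boundary conditions were solved in \cite{KRT2}. The only earlier proof of Theorems~\ref{main} and~\ref{mainH} known to us is the one in \cite{KRT}. It treats (B1), (B2), and (B3) separately. It obtains linear regularity by iterating the integral equation and showing that two of the resulting operator products are smoothing, and it makes the estimates uniform by a perturbation theorem. It then shows that the successive approximations contract in $BC^1_t$, differentiates their equations twice, and uses the fiber contraction principle to get convergence in $BC^2$. The smoothing products and the perturbation theorem reappear in \cite{KT}. The recent regularity results \cite{KR1,KR2} also rest on smoothing products, and the quasilinear theorem of \cite{KR1} starts from a solution that is already $C^2$.

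Our proof needs no convergence in $BC^2$ and no equation for the second derivatives of the approximations. The application of Theorem~\ref{gain} that bounds these derivatives also shows that the limit is $C^2$. One commutator identity replaces the smoothing products. One norm, which weights the outgoing trace against the interior values, covers all the dissipativity conditions.

Several ingredients are borrowed. From \cite{KRT} we keep the iteration with frozen coefficients, the unknown $P_\vp\pa_tv$, the small weight on the derivative in the $BC^1_t$-norm, and the propagation of almost periodicity through the iterates. Combining a bound in a high norm with contraction in a low norm is classical \cite{Kato,Majda}. The matrix $X$ in Claim~\ref{cl:off} is the first step of the usual decoupling of a strictly hyperbolic system, cf.~\cite{Taylor}, and smoothing by transversal characteristics is familiar from \cite{RR}. The pair of inequalities \eqref{T0}--\eqref{T1} is of Doeblin--Fortet type, cf.~\cite{ITM}.

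\subsection{Each of (B1) and (B2) implies (B)}\label{sec:B}

Under (B1) we have $\|R\|<1$, and (B) follows at once. Under (B2) we have $\vartheta\le\min\{1,\|R\|\}$, and therefore
$$
\max\{1,\|R\|\}\,\kappa_j\le(1-\vartheta+\|R\|)\kappa_j<1-\vartheta\le1-e^{-\gamma_j}r_j.
$$
In turn, (B) gives $\|G_0\|\le\max_je^{-\gamma_j}r_j<1$.

\subsection{The last clause of (A3) cannot be omitted}\label{sec:ex}

This subsection is not needed for the proofs. In \cite[Section 4.2, Claim 6]{KRT}, boundedness of $R_0'$ on $BC^1$ enters when the boundary datum $h^1$, which contains $R_0'u_+$, is estimated in $BC^1$. The clause holds for the identity. It also holds for the reflection, delay, and integral operators of \cite[Section 3.2]{KRT} with $BC^2$ coefficients and with the splitting given there.

In fact, the clause excludes no operator $R$ that is bounded on $BC$, $BC^1$, and $BC^2$, since one can always take $R_l'=R_{l+1}=\frac d{dt}R_l(1+\frac d{dt})^{-1}$. It only restricts which of the many splittings \eqref{split} may be used to compute $G_1$ and $G_2$. The following example shows that some restriction is necessary.

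Let $n=m=1$, $A=Q=1$, and $B=f=0$. Fix a smooth $\chi$ supported in $[-2,2]$ with $\chi(t)=t^2$ on $[-1,1]$. For a small $s_0>0$, put $s_k=s_{k-1}^2$ and $\chi_k(t)=s_k^2\chi((t-k)/s_k)$. The functions $\chi_k$, $k\ge0$, have disjoint supports. Define
$$
R\psi=\sum_{k\ge1}\frac{\psi(k+s_{k-1})-2\psi(k)+\psi(k-s_{k-1})}{s_k}\,\chi_k.
$$
The $k$-th quotient is bounded both by $4\|\psi\|_0/s_k$ and by $\|\psi''\|_0$. Hence, with $c$ depending only on $\chi$,
$$
\|R\psi\|_0\le cs_1\|\psi\|_0,\qquad\|(R\psi)'\|_0\le c\|\psi\|_0,\qquad\|(R\psi)''\|_0\le c\|\psi''\|_0.
$$
So $R$ is bounded on $BC$, $BC^1$, and $BC^2$, and (B1) holds for small $s_0$. Moreover, \eqref{split} holds with $R_0'=\frac d{dt}R$ and $R_1=R_1'=R_2=0$, which gives $G_1=G_2=0$. However, for $h=\eps\chi_0$ the only bounded solution is
$$
V(x,t)=\eps\sum_{k\ge0}2^k\chi_k(t-x).
$$
Since $\pa_t^2V(0,k)=2^{k+1}\eps$, it is not in $BC^2$ for any $\eps>0$.

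\section{Frozen system}\label{sec:lin}

For $\rho\ge1$ we use the following equivalent norm on $BC(\Pi;\R^n)$:
$$
|u|_\rho=\max\{\|u_+\|_0,\ \|u\|_0/\rho\}.
$$

\subsection{Continuous solutions: Proof of Theorem \ref{cont}}

Let $d$ be the diagonal part of $p^0_\vp$. The problem is equivalent to
$$
u=\KK u+I_d(g,h),\qquad\text{where }\KK u=I_d\bigl((d-p_\vp^0)u,Ru_+\bigr).
$$
By \eqref{dl} and \eqref{close}, we have $(1-2x_j)d_j\ge\bar\gamma_j:=\gamma_j-C\nu$, and the $j$-th row of $d-p^0_\vp$ has absolute sum at most $\bar\beta_j:=\beta_j+C\nu$. Thus, if $|u|_\rho\le1$, formula \eqref{I} gives
$$
|(\KK u)_j(x,t)|\le k_j(|x-x_j|),\qquad k_j(s)=e^{-\bar\gamma_js}r_j+\rho\bar\beta_j\int_0^se^{-\bar\gamma_j\xi}\,d\xi.
$$
By (B), we can fix $\rho>\max\{1,\|R\|\}$ and $\nu>0$ so that $k_j(1)<1$ for all $j$. The derivative of $k_j$ is a constant multiple of $e^{-\bar\gamma_js}$, so $k_j$ is monotone and is largest at an endpoint of $[0,1]$. The outgoing trace corresponds to $s=1$. Hence
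$$
|\KK u|_\rho\le\max_j\max\{k_j(1),\,r_j/\rho\}<1.
$$
The unique solution is therefore $u=\sum_{i\ge0}\KK^iI_d(g,h)$, and the estimate follows.

For the last assertion we recall three standard facts about functions that are almost periodic uniformly in parameters from a compact set \cite{Cord}. They are bounded and uniformly continuous. Finitely many of them have a relatively dense set of common $\mu$-almost periods. Their uniform limits are almost periodic. In particular, sums, products, compositions, and integration in a parameter preserve almost periodicity.

In view of the series for $u$, it suffices to show that $I_d$ preserves almost periodicity. Let $y$ be almost periodic, and let $\tau$ be a common $\mu$-almost period of $y$ and $\lambda_j$. Gronwall's inequality gives
$$
|\om_j(\xi,x,t+\tau)-\tau-\om_j(\xi,x,t)|\le C\mu.
$$
As $y$ is uniformly continuous, $y(\xi,\om_j(\xi,x,t))$ is almost periodic uniformly in $\xi$ and $x$. It remains to apply this to each function in \eqref{I}. In the periodic case, take $\tau=T$ and $\mu=0$.\qed

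\subsection{Gain of a derivative: Proof of Theorem \ref{gain}}

Write $I=I_{d^l}$ and $\tilde d=d^l+\pa_t\Lambda_\vp$. Problem \eqref{semi} says that $u$ is a fixed point of the map $\TT y=y^*+Sy+Ey$, where
$$
y^*=I\bigl(g+(d^l-p^l)u,\,h\bigr),\quad Sy=I(0,R_ly_+),\quad Ey=I\bigl(\alpha y+\Gamma(y,y),-\RR_l(\tilde\alpha y)\bigr).
$$
The off-diagonal term in $y^*$ is evaluated at the given function $u$, so $y^*$ does not depend on $y$. We show that $\TT$ has a fixed point in $BC^1_t$ and that this fixed point is $u$.

\begin{claim}\label{cl:off}
$y^*\in BC^1_t$ and $\|y^*\|_1\le C(\|u\|_0+\|g\|_1+\|h\|_1)$.
\end{claim}

\begin{proof}
By \eqref{semi}, $\|Du\|_0\le C(\|u\|_0+\|g\|_0)$. In view of \eqref{Ibound}, it is enough to show that, for any $u$ with $u,Du\in BC$, the function $y=I((d^l-p^l)u,0)$ lies in $BC^1_t$ and satisfies
\begin{equation}\label{off}
\|y\|_1\le C(\|u\|_0+\|Du\|_0).
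\end{equation}
Let $X$ be the matrix with $X_{jj}=0$ and $X_{jk}=p^l_{jk}/(\lambda_k-\lambda_j)$ for $j\ne k$. Then $\|X\|_{BC^1}\le C$ and $\Lambda_\vp X-X\Lambda_\vp=d^l-p^l$. If $u\in C^1$, this gives
$$
(d^l-p^l)\pa_tu=D(Xu)-(DX)u-XDu.
$$
By \eqref{dI}, the function $\zeta=\pa_ty-Xu$ therefore solves
$$
(D+\tilde d)\zeta=\bigl(\pa_t(d^l-p^l)-DX-\tilde dX\bigr)u-XDu-(\pa_td^l)y,\qquad\zeta_-=-(Xu)_-.
$$
Now \eqref{Ibound} with $k=0$ bounds first $y$ and then $\zeta$, which proves \eqref{off} for $u\in C^1$.

In general, approximate $Du$ and $u_-$ uniformly by $C^1$-functions $g^i$ and $\psi^i$, whose derivatives need not be bounded. Then $u^i=I_0(g^i,\psi^i)$ is $C^1$, and $u^i\to u$ and $Du^i\to Du$ uniformly. By \eqref{off}, the corresponding functions $y^i$ form a Cauchy sequence in $BC^1_t$. Their limit is $y$.
\end{proof}

\begin{claim}\label{cl:S}
There are $\theta<1$ and $\rho\ge1$ such that, for all small $\nu$,
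$$
|Sy|_\rho\le\theta|y|_\rho\quad(y\in BC),\qquad|\pa_tSy|_\rho\le\theta|\pa_ty|_\rho+C|y|_\rho\quad(y\in BC^1_t).
$$
\end{claim}

\begin{proof}
Let $(d,i)$ be either $(d^l,l)$ or $(\tilde d,l+1)$. In both cases $\|d-d^i\|_0\le C\nu$, by \eqref{dl} and \eqref{close}. Along the characteristic starting at $(x_j,\tau)$, the $j$-th component of $I_d(0,R_i\psi)$ reaches the opposite side with the value
$$
(R_i\psi)_j(\tau)\exp\int_{1-x_j}^{x_j}d_j\bigl(\xi,\om_j(\xi,x_j,\tau)\bigr)\,d\xi.
$$
With $d^i$ and $\om^0_j$ in place of $d$ and $\om_j$, this would be a value of $(G_i\psi)_j$. Gronwall's inequality and \eqref{close} give $|\om_j-\om_j^0|\le C\nu$, and $d^i$ is Lipschitz continuous. So this replacement changes the exponent by at most $C\nu$. Hence
$$
\|I_d(0,R_i\psi)_+\|_0\le e^{C\nu}\|G_i\|\,\|\psi\|_0,\qquad\|I_d(0,R_i\psi)\|_0\le C\|\psi\|_0.
$$
Fix $\theta<1$ larger than $\|G_l\|$ and $\|G_{l+1}\|$, and fix $\rho\ge\max\{1,C/\theta\}$. For small $\nu$ we obtain $|I_d(0,R_i\psi)|_\rho\le\theta\|\psi\|_0$. This is the first inequality of the claim. It also gives the second, because by \eqref{dI} and \eqref{split}
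\[
\pa_tSy=I_{\tilde d}\bigl(0,R_{l+1}(\pa_ty)_+\bigr)+I_{\tilde d}\bigl(-(\pa_td^l)Sy,\,R_l'y_+\bigr).\qedhere
\]
\end{proof}

Let $y,\bar y$ lie in the ball $\mathcal U=\{y\in BC:|y-u|_\rho\le|u|_\rho\}$, and put $z=y-\bar y$. Then $\|y\|_0,\|\bar y\|_0\le2\rho\nu$ and
$$
\Gamma(y,y)-\Gamma(\bar y,\bar y)=\Gamma(z,z)+\Gamma(z,\bar y)+\Gamma(\bar y,z).
$$
The operators $I$ and $\RR_l$ are bounded with respect to both $\|\cdot\|_0$ and $\|\cdot\|_1$. Hence $\|Ey-E\bar y\|_0\le C\nu\|z\|_0$, and for $y,\bar y\in BC_t^1$ the product rule gives
$$
\|Ey-E\bar y\|_1\le C\nu\|\pa_tz\|_0+C(1+\|\pa_t\bar y\|_0)\|z\|_0.
$$
Put $q=(1+\theta)/2$ and take $\nu$ small. Adding the bounds of Claim~\ref{cl:S}, we get
\begin{align}
|\TT y-\TT\bar y|_\rho&\le q|z|_\rho&&\text{on }\mathcal U,\label{T0}\\
|\pa_t(\TT y-\TT\bar y)|_\rho&\le q|\pa_tz|_\rho+C_0(1+|\pa_t\bar y|_\rho)|z|_\rho&&\text{on }\mathcal U\cap BC^1_t,\label{T1}
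\end{align}
with $C_0\le C$. Consider the set
$$
\mathcal U_1=\{y\in\mathcal U\cap BC^1_t:|\pa_ty|_\rho\le K_1\},\qquad K_1=\frac{|\pa_ty^*|_\rho+2C_0|u|_\rho}{1-q}.
$$
It is closed in $BC^1_t$ and contains $0$. It is invariant under $\TT$, by \eqref{T0} with $\bar y=u$ and by \eqref{T1} with $\bar y=0$. On this set $\TT$ is a contraction for the norm $|y|_\rho+\sigma|\pa_ty|_\rho$, provided that $\sigma>0$ and $q+\sigma C_0(1+K_1)<1$. So $\TT$ has a fixed point in $\mathcal U_1$, which equals $u$ by \eqref{T0}.

Claim~\ref{cl:off} bounds $K_1$, and hence $\pa_tu$, as required. Finally, $u=\TT u$ is now given by \eqref{I} with data in $BC^1_t$, so $u\in C^1$. The identity $\pa_xu=Du-\Lambda_\vp\pa_tu$ gives the remaining bound.\qed

\section{Quasilinear system: Proof of the main theorems}\label{sec:main}

\subsection{Bounded solutions: Proof of Part 1 of Theorem \ref{main}}\label{sec:bd}

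By Section~\ref{sec:B}, we may use Theorem~\ref{cont}, as well as Theorem~\ref{gain} for both $l=0$ and $l=1$. We first choose $\delta\le\delta_0$ small, and then $\eps$ so small that $C\eps\le\delta$ for each of the finitely many constants $C$ below. Set
$$
\BB=\{\vp\in BC^2:\|\vp\|_2+\|\pa_x\vp\|_1\le\delta\}.
$$

\begin{claim}\label{cl:C1}
For $\vp\in\BB$, problem \eqref{frozen} has a unique solution $v=\Phi(\vp)\in BC^1$. It satisfies $\|v\|_{BC^1}\le C_1\eps_*$ with a constant $C_1$ independent of $\vp$, $f$, $h$, and $\delta$.
\end{claim}

\begin{proof}
Theorem~\ref{cont} with $g=P_\vp M_\vp f$ provides a unique $u\in BC$, and $\|u\|_0\le C\eps_*$. The matrix $\alpha=p^0-p^0_\vp$ satisfies $\|\alpha\|_0\le C\delta$ by \eqref{close}, and $\|\alpha\|_1\le C$ because $\|\nabla\vp\|_1\le\delta$. Theorem~\ref{gain} with $l=0$, $\tilde\alpha=0$, and $\Gamma=0$ gives $\|u\|_{BC^1}\le C\eps_*$. By \eqref{diag}, $v=Q_\vp u$ is the required solution.
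\end{proof}

\begin{claim}\label{cl:C2}
Let $v$ solve \eqref{frozen} with $\|v\|_{BC^1}\le C_1\eps_*$, where either $\vp\in\BB$ or $\vp=v$. Then $v\in BC^2$, and $v$ satisfies \eqref{est}. In particular, $\Phi(\BB)\subset\BB$.
\end{claim}

\begin{proof}
Put $w=P_\vp\pa_tv$, so that $\|w\|_0\le C\eps_*$. The difference quotients $v^s$ of $v$ in $t$ are $C^1$. By \eqref{frozen}, locally uniformly as $s\to0$,
$$
P_\vp v^s\to w,\qquad L_\vp v^s\to\pa_t(M_\vp f)-(\pa_tM_\vp)\pa_tv-(\pa_tN_\vp)v.
$$
Apply \eqref{diag} to $v^s$ and pass to the limit along each characteristic. Differentiate also the boundary condition, using \eqref{split}. This gives
\begin{equation}\label{w}
\begin{aligned}
(D+p^1_\vp)w&=P_\vp\bigl(\pa_t(M_\vp f)-(\pa_tN_\vp)v\bigr),\\
\RR_1\bigl(w+(\pa_tP_\vp)v\bigr)&=h'+R_0'(P_\vp v)_+.
\end{aligned}
\end{equation}

In both cases of the claim we can write
$$
\nabla\vp=\eta_0+\eta_1w,\qquad\|\eta_0\|_1+\|\eta_1\|_1\le C.
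$$
For $\vp\in\BB$, take $\eta_0=\nabla\vp$ and $\eta_1=0$. For $\vp=v$, use $\pa_t\vp=Q_\vp w$ and $\pa_x\vp=M_\vp f-N_\vp v-M_\vp Q_\vp w$. By the observation preceding \eqref{close}, each of the four matrices
$$
\pa_tM_\vp,\qquad\pa_tN_\vp,\qquad\pa_tP_\vp,\qquad p^1_\vp-p^1
$$
therefore has the form $Y+Z[w]$, where $Z(x,t)$ is a linear map from vectors to matrices and $\|Y\|_1+\|Z\|_1\le C$. We label these four pairs by $M,N,P,p$. By \eqref{close} and the bound for $w$, we have $\|Y_p\|_0\le C\delta$.

Thus \eqref{w} is problem \eqref{semi} for $w$, with $l=1$, with the coefficients
$$
\alpha y=-Y_py+P_\vp\bigl(Z_M[y]f-Z_N[y]v\bigr),\qquad\tilde\alpha y=Z_P[y]v,\qquad\Gamma(y,z)=-Z_p[y]z,
$$
and with the right-hand sides
$$
P_\vp(M_\vp\pa_tf+Y_Mf-Y_Nv)\qquad\text{and}\qquad h'+R_0'(P_\vp v)_+-\RR_1(Y_Pv).
$$
The coefficients have $BC^1_t$-norms at most $C$, and $\|\alpha\|_0+\|\tilde\alpha\|_0\le C\delta$. The right-hand sides have $BC^1_t$-norms at most $C\eps_*$. (This is the only use of the last clause of (A3).) Theorem~\ref{gain} gives $\|w\|_{BC^1}\le C\eps_*$. The claim now follows from
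\[
\pa_tv=Q_\vp w,\qquad\pa_xv=M_\vp(f-\pa_tv)-N_\vp v.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:contr}
Let $v$ and $\bar v$ solve \eqref{frozen} for $\vp$ and $\bar\vp$, respectively, and let all four functions have $BC^1$-norm at most $\delta$. Then $\|v-\bar v\|_0\le\frac12\|\vp-\bar\vp\|_0$.
\end{claim}

\begin{proof}
Subtraction gives
\begin{align*}
L_\vp(v-\bar v)&=(M_\vp-M_{\bar\vp})(f-\pa_t\bar v)-(N_\vp-N_{\bar\vp})\bar v,\\
\RR_0\bigl(P_\vp(v-\bar v)\bigr)&=\RR_0\bigl((P_{\bar\vp}-P_\vp)\bar v\bigr).
\end{align*}
Both right-hand sides are bounded by $C\delta\|\vp-\bar\vp\|_0$. Apply \eqref{diag} and Theorem~\ref{cont}.
\end{proof}

Put $V^0=0$ and $V^{k+1}=\Phi(V^k)$. These functions lie in $\BB$ and converge uniformly, by Claims~\ref{cl:C2} and~\ref{cl:contr}. Taylor's formula gives Landau's inequality
\begin{equation}\label{landau}
\|\pa y\|_0\le\frac2s\|y\|_0+\frac s2\|\pa^2y\|_0,\qquad0<s\le\tfrac12,\quad\pa\in\{\pa_t,\pa_x\}.
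\end{equation}
Applied to $y=V^k-V^i$, it shows that $\pa_tV^k$ converges uniformly. By \eqref{frozen}, so does $\pa_xV^k$. The limit $V^*$ therefore solves \eqref{sys}--\eqref{bc}, and $\|V^*\|_{BC^1}\le C_1\eps_*$. Claim~\ref{cl:C2} with $\vp=v=V^*$ gives $V^*\in BC^2$ and \eqref{est}. Claim~\ref{cl:contr} with $\vp=v$ and $\bar\vp=\bar v$ gives uniqueness.\qed

\subsection{Almost periodic and periodic solutions: Proof of Part 2 of Theorem \ref{main}}\label{sec:ap}

Let $\vp\in\BB$ be almost periodic. Then so are $M_\vp,N_\vp,P_\vp,Q_\vp$, and $\Lambda_\vp$. Since $Q_\vp\in BC^2$, we can apply \eqref{landau} with $s=\sqrt\mu$ to $y(x,t)=Q_\vp(x,t+\tau)-Q_\vp(x,t)$. It shows that a $\mu$-almost period $\tau$ of $Q_\vp$ is an $O(\sqrt\mu)$-almost period of its first derivatives. Hence $p^0_\vp$ is almost periodic, and by Theorem~\ref{cont} so is $\Phi(\vp)$. By induction all $V^k$ are almost periodic, and so is their uniform limit $V^*$. For $T$-periodic data, the same induction shows that all $V^k$, and hence $V^*$, are $T$-periodic.\qed

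\subsection{Space-periodic problems: Proof of Theorem \ref{mainH}}

The proof of Theorem~\ref{main} under (B) never uses the relation between $x_j$ and the sign of $A_j$. It is valid for any choice of $x_j\in\{0,1\}$, provided that $u_\pm$, $\gamma_j$, and $G_l$ are defined with that choice.

Replace $x_j$ by $1-x_j$ for every $j$ with $b_{jj}<0$. Since $R$ is the identity, \eqref{bc} keeps its form, with $-h_j$ in place of $h_j$ for these $j$. Condition (A3) holds with $R_1=R_2=R$ and $R_0'=R_1'=0$. We now have $G_l=H_l$, $\gamma_j=\tilde\gamma_j>0$, and $r_j=1$. Condition (B) becomes
$$
e^{-\tilde\gamma_j}+\frac{\beta_j}{\tilde\gamma_j}\bigl(1-e^{-\tilde\gamma_j}\bigr)<1,
$$
that is, $\beta_j<\tilde\gamma_j$. This follows from (B3).\qed

\end{document}
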